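\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\TC}{\mathrm{TC}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tree}{\mathsf{T}}
\newcommand{\graf}{\mathsf{\Gamma}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}[definition]{Construction}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

\title{On the unstable topological complexity of graph braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for the (sequential) topological complexity of the unordered configuration spaces of an arbitrary tree. It covers every number of particles, except for at most one value per tree, which we determine to within $1$. The exact stable range follows. We also prove that, for every graph and for a large class of other spaces, topological complexity is non-decreasing in the number of particles, answering a question of Knudsen.
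\end{abstract}

\maketitle

\section{Introduction}

Let $B_k(\graf)$ be the space of configurations of $k$ unlabeled particles in a connected graph $\graf$ with $m\geq2$ vertices of valence at least $3$. When $k$ is large, motion planning in this space is as hard as its dimension allows: the sequential topological complexity $\TC_r(B_k(\graf))$ equals $rm$. This analogue of Farber's conjecture \cite{Far05,Knu22} is due to Knudsen \cite{Knu23} for most graphs and to Jankiewicz--Schreve \cite{JS} in general. Knudsen poses three problems about what happens for smaller $k$.
\begin{itemize}
\item {\bf Stable range.} Determine, in terms of $\graf$, when the value $rm$ is reached.
\item {\bf Unstable values.} Compute the values preceding it.
\item {\bf Monotonicity.} Decide whether adding a particle can lower the topological complexity, for graphs and for more general spaces.
\end{itemize}
We solve the first problem for all trees, the second for all trees up to one value, and the third for all graphs.

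A \emph{branch} at a vertex $v$ of a tree $\tree$ is a component of $\tree\setminus\{v\}$. A trivalent vertex is \emph{extremal} if at most one of its branches contains a trivalent vertex, and we write $\ell$ for the number of extremal vertices. We call $\tree$ \emph{polarizable} if half of its extremal vertices can be colored red, and the other half blue, so that every trivalent vertex has a branch containing unequal numbers of the two colors.

\begin{theorem}\label{thm:formula}
Let $\tree$ be a tree with $m\geq1$, and fix $k\geq1$ and $r\geq2$. Then $\TC_r(B_k(\tree))$ is equal to
\[N=\min\left\{rm,\ r\left\lfloor\frac k2\right\rfloor,\ \left\lfloor\frac{r(m+k)-\ell}{3}\right\rfloor\right\},\]
apart from two cases, which arise only if $r=2$, $\ell$ is even, and $\tree$ is not polarizable.
\begin{enumerate}
\item If $k=2m+\ell/2$, the value is $N-1$.
\item If $k=2m-\ell$, the value is $N-1$ or $N$.
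\end{enumerate}
\end{theorem}

The first two terms record the usual bound by dimension, and the third measures how far it fails. For example, at the threshold $k=2m$ of Farber's conjecture, the theorem gives $\TC_r(B_{2m}(\tree))=rm-\lceil\ell/3\rceil$.

\begin{corollary}\label{cor:range}
The equality $\TC_r(B_k(\tree))=rm$ holds if and only if $k\geq k_0$, where $k_0=2m+\lceil\ell/r\rceil$, unless $r=2$, $\ell$ is even, and $\tree$ is not polarizable, in which case $k_0=2m+\ell/2+1$.
\end{corollary}

The exception does occur. Take a trivalent vertex with three arms, each of which passes through a trivalent vertex carrying a leaf and then forks into two extremal vertices. Here $\ell=6$, so some fork receives both colors, and the vertex preceding that fork has no unequal branch.

Our second theorem is not restricted to trees, or even to graphs.

\begin{theorem}\label{thm:monotone}
Let $Y$ be a connected finite simplicial complex. Suppose that some open subset of $Y$ is homeomorphic to $S\times\mathbb{R}^{n-1}$, where $S$ is an open star with either one or at least three edges. For all $k\geq1$ and $r\geq2$,
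\[\TC_r(B_k(Y))\leq\TC_r(B_{k+1}(Y)).\]
\end{theorem}

The hypothesis holds for every triangulated compact connected manifold with nonempty boundary. It also holds for every connected graph with an edge, other than the circle, whose configuration spaces are all homotopy equivalent to one another.

\subsection{Relation to other work}
The ordered configuration spaces of trees were treated by Farber \cite{Far05} and L\"utgehetmann--Recio-Mitter \cite{LRM}. In the unordered setting, Scheirer \cite{Sch} and Hoekstra-Mendoza \cite{HM} gave sufficient conditions for the bound by dimension to be attained. Our lower bound uses zero-divisors, as theirs do, and the charges of Section \ref{sec:tori} extend Scheirer's systems of oriented arcs.

The main novelty is the upper bound. The braid groups of linear trees are right-angled Artin groups \cite{CD}, for which there are explicit optimal motion planners \cite{CP,GGY}. This is how the failure of the unordered Farber conjecture was detected in \cite{LRM}. For $k\geq4$, no other tree has such a braid group \cite{FS08}. We retain from \cite{CP} the idea that two configurations turning around the same circle cost less than two turning around different circles. To use it, we plan separately in the local graphs of \cite{Knu23} and then schedule the resulting motions. We also need a filtered version of the collapses of Farley--Sabalka \cite{FS05}.

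For graphs, the ordered version of Theorem \ref{thm:monotone} is proven in \cite{LRM} by inserting a particle that steps aside for the others. We use the same insertion. Our argument shows that it is a monomorphism in the homotopy category, a property recalling the theorem of Gonz\'alez-Meneses \cite{GM} that inclusions of classical braid groups do not merge conjugacy classes.

\subsection{Future directions}
We leave the following problems open.
\begin{itemize}
\item {\bf The missing value.} Which alternative holds in Theorem \ref{thm:formula}(2)?
\item {\bf Cycles.} What are the unstable values for a general graph? Our scheduling argument needs the absence of cycles.
\item {\bf Closed manifolds.} Does Theorem \ref{thm:monotone} hold for them?
\end{itemize}

\subsection{Conventions and notation}
Topological complexity \cite{Far03,Rud} is reduced. Thus $\TC_r(Y)\leq N$ if and only if $Y^r$ is covered by $N+1$ open sets, on each of which the $r$ projections to $Y$ are homotopic. It is a homotopy invariant, bounded below by the length of any nonzero product of cohomology classes of $Y^r$ that vanish on the diagonal \cite{BGRT}.

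Until Section \ref{sec:monotone}, we fix $\tree$, $k$, and $r$ as in Theorem \ref{thm:formula}. We suppress bivalent vertices and write $V$ for the set of $m$ vertices of valence at least $3$. We identify each edge at $v$ with the branch containing it. Vectors are compared coordinatewise, and $|a|$ is the sum of the coordinates of $a$. We set $D=\min\{m,\lfloor k/2\rfloor\}$.

\section{Local graphs and the cubical model}

We first describe $B_k(\tree)$ in terms of the number of particles in each branch at each vertex.

\begin{definition}
For $v\in V$ and $j\geq0$, the \emph{local graph} $\Lambda_v(j)$ has as vertices the vectors $a$ of non-negative integers, indexed by the edges at $v$, with $|a|\in\{j-1,j\}$. Two vertices are adjacent if they differ by a standard basis vector. We abbreviate $\Lambda_v=\Lambda_v(k)$.
\end{definition}

These graphs are connected. The graph $\Lambda_v(0)$ is a point and $\Lambda_v(1)$ is a star. If $v$ is trivalent, then $\Lambda_v(2)$ is a hexagon with a pendant edge at every second vertex.

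For a cell $c$ of $\Lambda_v$, write $a(c)$ for its smallest vertex. For a point $x$, write $a(x)=a(c)$, where $c$ is the open cell containing $x$. Note that
\begin{equation}\label{eq:semicontinuity}
a(x')\leq a(x)\quad\text{for all $x'$ sufficiently close to $x$.}
\end{equation}
Given $a\geq0$ with $|a|\leq k$, the cells with $a(c)\geq a$ form a subgraph $\Lambda_v^a\cong\Lambda_v(k-|a|)$, which we call a \emph{translate}.

\begin{definition}
Let $X\subseteq\prod_{v\in V}\Lambda_v$ be the subcomplex of cubes $c=\prod_vc_v$ such that
\begin{equation}\label{eq:constraint}
a_e(c_v)+a_e(c_{v'})\geq k
\end{equation}
for every edge $e$ joining two vertices $v,v'\in V$.
\end{definition}

\begin{proposition}\label{prop:model}
The cube complex $X$ is non-positively curved and homotopy equivalent to $B_k(\tree)$.
\end{proposition}
\begin{proof}
\'Swi\k{a}tkowski \cite{Swi} proves these assertions for the following complex. A cube assigns a number of particles to each edge, and declares each $v\in V$ to be empty, occupied by one particle, or exchanging one particle with a specified edge at $v$. The total number of particles is $k$, and there is one dimension for each exchange.

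Counting the particles in the branches at $v$ associates to such a cube a cell $c_v$ of $\Lambda_v$. If $e$ joins $v$ and $v'$, the number of particles on $e$ is $a_e(c_v)+a_e(c_{v'})-k$. If $e$ joins $v$ to a leaf, it is $a_e(c_v)$. These formulas identify the two complexes.
\end{proof}

\section{Local motion planning}

In this section we bound topological complexity above by a combinatorial quantity.

\begin{definition}
Let $c^1,\ldots,c^r$ be cubes of $X$. A vertex $v$ is \emph{shared} if it is trivalent and the cells $c^1_v,\ldots,c^r_v$ are edges of a single translate $\Lambda_v^a$ with $|a|=k-2$. The \emph{cost} of the tuple is $\sum_i\dim c^i$ minus the number of shared vertices.
\end{definition}

\begin{proposition}\label{prop:cost}
Suppose that the identity of $X$ is homotopic to a map into a subcomplex $X_0$, and that every $r$-tuple of cubes of $X_0$ has cost at most $n$. Then $\TC_r(X)\leq n$.
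\end{proposition}

The proof rests on two lemmas. Call a homotopy class of paths from $x$ to $y$ in $\Lambda_v$ \emph{admissible} if its reduced representative lies in $\Lambda_v^{\min\{a(x),a(y)\}}$, the smallest translate containing both points. Admissible classes exist because translates are connected. By \eqref{eq:semicontinuity}, they form an open subset of the covering space of $\Lambda_v\times\Lambda_v$ consisting of all path classes.

\begin{lemma}\label{lem:schedule}
Let $x,y:U\to X$ be maps. If, for each $v\in V$, there is a continuous choice over $U$ of an admissible class from $x_v$ to $y_v$, then $x$ and $y$ are homotopic.
\end{lemma}
\begin{proof}
Fix a point of $U$. For an edge $e$ joining $v,v'\in V$, draw an arrow $v\to v'$ if $a_e(x_v)+a_e(y_{v'})<k$. Since $x$ and $y$ both satisfy \eqref{eq:constraint}, no edge receives both arrows. Since $\tree$ is a tree, there is a linear order on $V$ in which $v$ precedes $v'$ whenever $v\to v'$. Call such an order compatible.

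Move the coordinates one at a time, in a compatible order, along the reduced representatives of the chosen classes. We claim that this path lies in $X$. While the $v$th coordinate moves, its value of $a_e$ is at least $\min\{a_e(x_v),a_e(y_v)\}$. So, if $v$ precedes $v'$, the left side of \eqref{eq:constraint} is always at least one of
\[a_e(x_v)+a_e(x_{v'}),\qquad a_e(y_v)+a_e(x_{v'}),\qquad a_e(y_v)+a_e(y_{v'}).\]
All three are at least $k$, the second because there is no arrow $v'\to v$.

Any two compatible orders are related by transpositions of consecutive vertices not joined by an arrow. By the same estimate, two such coordinates can be moved independently of one another within $X$. Hence the class of our path in $X$ does not depend on the order.

This class varies continuously over $U$. Indeed, by \eqref{eq:semicontinuity}, every arrow at $z\in U$ persists at all nearby points $z'$. An order compatible at $z'$ is therefore compatible at $z$, and it produces uniformly close paths in $X$ at the two points, uniformly over the finitely many orders. As $X$ is non-positively curved, each class contains a unique local geodesic, depending continuously on the class. These geodesics form the desired homotopy.
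\end{proof}

A \emph{plan} at $(x_1,\ldots,x_r)\in\Lambda_v^r$ is a choice of an admissible class from $x_i$ to $x_{i+1}$ for each $i<r$. If $v$ is trivalent, let $Z_v\subseteq\Lambda_v^r$ be the union of the subspaces $(\Lambda_v^a)^r$ with $|a|=k-2$. Otherwise, let $Z_v$ be empty.

\begin{lemma}\label{lem:nerve}
There is a map $\psi_v$ from $\Lambda_v^r$ to a finite simplicial complex $K_v$ with the following properties.
\begin{enumerate}
\item There is a continuous plan on the preimage of the open star of each vertex.
\item For each $j$, the $j$-skeleton of $\Lambda_v^r$ maps to the $j$-skeleton of $K_v$.
\item The subspace $Z_v$ maps to the $(r-1)$-skeleton of $K_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $v$ is trivalent. Let $H=\Lambda_v^a$ with $|a|=k-2$, and give its edges unit length. Two points of $H$ are joined by a unique shortest path in $H$, unless their nearest points on the hexagon are antipodal, in which case there are two. The translates properly contained in $H$ are points and tripods, and two points in one of these are joined by a unique shortest path, which stays in it. Thus all shortest paths in $H$ are admissible.

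Orient each hexagon, and use the orientation to choose between two shortest paths. This defines a plan on $H^r$. Two distinct translates of this size meet in at most a tripod, so these plans agree on overlaps. For $0\leq j\leq r-1$, the resulting plan is continuous on the subset $Z_{v,j}\subseteq Z_v$ where exactly $j$ consecutive pairs are antipodal.

Plans form an \'etale space over the metrizable space $\Lambda_v^r$, so our plan on $Z_{v,j}$ extends to an open neighborhood \cite[II.3.3.1]{God}. We obtain $r$ open sets covering $Z_v$. Now, for any $v$, complete these to a finite cover of $\Lambda_v^r$ by adding open sets that are disjoint from $Z_v$ and carry continuous plans.

Let $K_v$ be the nerve of this cover. A partition of unity gives a map $\varphi:\Lambda_v^r\to K_v$ satisfying (1) and (3). Let $\psi_v$ be a simplicial approximation to $\varphi$ on a subdivision of the cubical structure. It satisfies (2) because it is simplicial. It inherits (1) and (3) because $\psi_v(\xi)$ lies in the smallest closed simplex containing $\varphi(\xi)$.
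\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cost}]
The maps $\psi_v$ define a map $\psi:X_0^r\to\prod_vK_v$. By Lemma \ref{lem:nerve}, it sends $c^1\times\cdots\times c^r$ into the skeleton whose dimension is the cost of the tuple. Its image thus lies in the $n$-skeleton.

In the barycentric subdivision of this skeleton, the open stars of the barycenters of the cells of a given dimension are disjoint. Each of them lies in a product of open stars of vertices of the $K_v$. Pulling back along $\psi$, we cover $X_0^r$ by $n+1$ open sets, each carrying a continuous plan at every $v$. On each, the $r$ projections to $X$ are homotopic by Lemma \ref{lem:schedule}. Pull this cover back along the $r$th power of the given map $X\to X_0$.
\end{proof}

\section{Deforming the model}

Many cubes of $X$ contain a vertex with too few particles nearby to perform an exchange of two of them. To apply Proposition \ref{prop:cost}, we deform away from enough of these cubes.

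Fix a root $\rho\in V$. For $v\in V$, let $V_v\subseteq V$ consist of $v$ and its descendants, and set $m_v=|V_v|$. For $v\neq\rho$, let $e(v)$ be the edge joining $v$ to its parent $v^+$. For a cube $c$, define
\[w_v(c)=k-a_{e(v)}(c_v),\qquad A_v(c)=a_{e(v)}(c_{v^+}),\]
and set $w_\rho=A_\rho=k$. Then \eqref{eq:constraint} reads $w_v\leq A_v$. Finally, let $d_v(c)$ be the number of $u\in V_v$ for which $c_u$ is an edge. Passing to a face increases neither $w_v$ nor $d_v$, and it does not decrease $A_v$. An \emph{antichain} is a subset of $V$ in which no vertex is a descendant of another.

\begin{proposition}\label{prop:deform}
The identity of $X$ is homotopic to a map into the subcomplex $X_0$ of cubes $c$ satisfying
\begin{equation}\label{eq:budget}
A_u(c)\geq 2d_u(c)+\sum_{v\in U}\bigl(w_v(c)-2m_v\bigr)
\end{equation}
for every $u\in V$ and every antichain $U\subseteq V_u$, including the empty one.
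\end{proposition}

We treat one vertex $u$ at a time. Let $X_u\subseteq\prod_{v\in V_u}\Lambda_v$ be the subcomplex defined by imposing \eqref{eq:constraint} on the edges joining vertices of $V_u$. The \emph{weight} of a cube of $X_u$ is the vector $w=(w_v)_{v\in V_u}$. Set
\[j_v=w_v-\sum_{v'\text{ a child of }v}w_{v'}.\]
These numbers are non-negative, and $w_v$ is the sum of the $j_{v'}$ over $V_v$. A cube $c$ is \emph{efficient} if $j_v\geq2$ whenever $c_v$ is an edge.

\begin{lemma}\label{lem:filtered}
There is a homotopy $H$ from the identity of $X_u$ to a map $g$, with the following properties for every cube $c$.
\begin{enumerate}
\item The homotopy keeps $c$ within the cubes of weight at most $w(c)$.
\item The image $g(c)$ is covered by cubes $b$, for each of which there is an efficient cube $\kappa$ with $\dim b\leq\dim\kappa\leq\dim c$ and $w(b)\leq w(\kappa)\leq w(c)$.
\end{enumerate}
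\end{lemma}
\begin{proof}
We claim that $X_u$ can be built by steps of two kinds. A step of the first kind attaches an efficient cube. A step of the second kind is an elementary expansion, attaching a cube together with one facet of the same weight, all other facets being already present.

We add the weights in an order refining the coordinatewise order. The cubes of a given weight $w$ are the products in which each $c_v$ ranges independently over the cells of a translate $Y_v\cong\Lambda_v(j_v)$, except that, for $v\neq\rho$, we omit the cells with $a_{e(v)}>k-w_v$. There are three cases.
\begin{itemize}
\item If no $j_v$ equals $1$, then all of these cubes are efficient, and we attach them in order of dimension.
\item Suppose that $j_v=1$ for some $v\neq\rho$. Then $Y_v$ is a star, and the omitted part is one of its leaves. The star is obtained from this leaf by elementary expansions. We multiply these expansions by the cubes in the remaining coordinates, taken in order of dimension.
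\item Suppose that $j_v=1$ only for $v=\rho$. We first attach the cubes in which $c_\rho$ is a fixed leaf of $Y_\rho$, which are efficient, and then expand as before.
\end{itemize}
This proves the claim, and we now construct $H$ step by step.

For an efficient cube $\kappa$, extend $H$ from $\partial\kappa$ to $\kappa$ within the subcomplex of weight at most $w(\kappa)$. By cellular approximation in this subcomplex, relative to $\partial\kappa$, we may arrange that $g(\kappa)$ lies in its $(\dim\kappa)$-skeleton. Then (2) holds.

For an expansion along $c$ and its facet $c'$, let $F$ be the union of the other facets of $c$. Define $g$ on $c$ by first retracting $c$ onto $F$. Then (2) holds for both $c$ and $c'$, since the facets in $F$ have the dimension of $c'$ and weight at most $w(c)=w(c')$. The subspace $c\times\{0,1\}\cup F\times[0,1]$ is a retract of $c\times[0,1]$, so $H$ extends subject to (1).
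\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:deform}]
Apply $H$ to the coordinates in $V_u$, leaving the others fixed. The only constraint linking the two sets of coordinates is $w_u\leq A_u$, so Lemma \ref{lem:filtered}(1) shows that we obtain a homotopy from the identity of $X$ to a map $g_u:X\to X$.

Let $c$ be a cube of $X$, and let $b$ and $\kappa$ be as in Lemma \ref{lem:filtered}(2) for its projection to $X_u$. For an antichain $U\subseteq V_u$, at least $\dim\kappa-\sum_{v\in U}m_v$ of the edge coordinates of $\kappa$ lie outside the sets $V_v$ with $v\in U$. Since $\kappa$ is efficient,
\[A_u(c)\geq w_u(\kappa)\geq\sum_{v\in U}w_v(\kappa)+2\Bigl(\dim\kappa-\sum_{v\in U}m_v\Bigr)\geq2\dim b+\sum_{v\in U}\bigl(w_v(b)-2m_v\bigr).\]
As $A_u$ is unchanged, the image of $g_u$ satisfies \eqref{eq:budget} at $u$.

If $u'\neq u$ is not an ancestor of $u$, then $g_{u'}$ does not change $A_u$, and it increases neither $d_u$ nor any $w_v$. It therefore preserves \eqref{eq:budget} at $u$. The desired map is the composite of all the $g_u$, with ancestors applied before descendants.
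\end{proof}

\section{Tori and charges}\label{sec:tori}

We turn to lower bounds, which come from tori in $X$.

\begin{construction}
A \emph{pattern} is a subset $S\subseteq V$ together with a placement of $k-2|S|$ \emph{spare} particles on the edges of $\tree$. Its \emph{holes} are the vertices of $V\setminus S$. For $v\in V$, let $a^v$ be the vector counting, in each branch at $v$, the spare particles together with two particles for each vertex of $S$.

If $v\notin S$, then $a^v$ is a vertex of $\Lambda_v$. If $v\in S$, then $|a^v|=k-2$, and any three edges at $v$ determine a hexagon in $\Lambda_v^{a^v}$. The product of these vertices and hexagons is a torus of dimension $|S|$. It lies in $X$, since $a^v_e+a^{v'}_e$ exceeds $k$ by the number of spare particles on the edge $e$ joining $v$ and $v'$.
\end{construction}

\begin{lemma}\label{lem:tori}
Consider $r$ patterns with vertex sets $S_1,\ldots,S_r$. Suppose that, at each trivalent vertex $v\in\bigcap_iS_i$, their vectors $a^v$ are not all equal. Then $\TC_r(X)\geq\sum_i|S_i|$.
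\end{lemma}
\begin{proof}
We may choose the hexagons $C_{i,v}$ so that they are not all equal at any $v\in\bigcap_iS_i$, using different triples of edges when $v$ has valence at least $4$. Let $M\subseteq X^r$ be the product of the $r$ tori. The hexagons form a basis of $H_1(M;\mathbb{Q})$.

Given $\alpha_1,\ldots,\alpha_r\in H^1(\Lambda_v;\mathbb{Q})$ summing to zero, the class $\sum_i\mathrm{pr}_i^*\alpha_i$ on $X^r$ vanishes on the diagonal. If $\sum\lambda_{i,v}C_{i,v}$ is annihilated by all such classes, then $\lambda_{i,v}[C_{i,v}]\in H_1(\Lambda_v;\mathbb{Q})$ is independent of $i$, where we read this expression as zero if $v\notin S_i$. Two distinct embedded circles in a graph are linearly independent, so every $\lambda_{i,v}$ vanishes. Our classes therefore span $H^1(M;\mathbb{Q})$, and some product of $\dim M$ of them is nonzero.
\end{proof}

To find such patterns, we work in the group $Q=\mathbb{Z}^r/(1,\ldots,1)$, with standard generators $\epsilon_i$. Give each spare particle of the $i$th pattern the \emph{charge} $\epsilon_i$, and each of its holes the charge $-2\epsilon_i$. The total charge is zero. At a vertex that is not a hole of any pattern, the vectors $a^v$ fail to be all equal exactly when some branch has nonzero total charge.

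For $r=2$, the charges are $\pm1$ and $\pm2$, and we will need the following lemma.

\begin{lemma}\label{lem:labels}
Consider a rooted binary tree with $p+h$ leaves, where $p,h\geq1$. Let $y\neq0$ be an integer with $y\equiv p\pmod2$ and $|y|\leq p+2h$. One can label $p$ leaves by $\pm1$ and $h$ leaves by $\pm2$ so that the labels sum to $y$ and the labels below each vertex have nonzero sum.
\end{lemma}
\begin{proof}
We may assume $y>0$, and we induct on $p+h$. With two leaves, use $2\pm1$. Otherwise, let the two subtrees at the root have $b\leq b'$ leaves, so that $b'\geq2$.

Set $j=\max\{0,h-b'+1\}$, which is at most $\min\{b,h-1\}$. Label the small subtree positively, using $j$ twos, for a sum of $B=b+j$. The large subtree is left with labels of both sizes, whose absolute values sum to $B'=b'+h-j$. Either $j=0$ or $B'=2b'-1$, and in both cases $B\leq B'+1$. Thus $|y-B|\leq B'$ and $y-B\equiv B'\pmod 2$, so induction applies unless $y=B$.

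If $y=B$, then $B'$ is even, whence $j=0$ and $y=b$. If $h\geq2$, use $j=1$ instead, leaving the sum $-1$ for the large subtree. If $h=1$, then $b'$ is odd, and there are three cases.
\begin{itemize}
\item If $b$ is odd, the small subtree has a leaf with no sibling leaf in that subtree. Label it $-1$ and the other leaves $+1$. This creates no zero sum, and it leaves the sum $2$ for the large subtree.
\item If $b$ is even and $2b\leq b'+1$, label the small subtree by $-1$ throughout, leaving the sum $2b$.
\item Otherwise, label the large subtree by $+1$ throughout. This leaves the odd sum $b-b'$, of absolute value at most $b+1$, for the small subtree.
\end{itemize}
In each case, induction applies to the remaining subtree.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $0\leq n\leq rD$, and set $h=rm-n$ and $p=rk-2n$. If $h+p\geq\ell$, then $\TC_r(X)\geq n$, except possibly when $r=2$, $h+p=\ell$, $hp=0$, and $\tree$ is not polarizable.
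\end{proposition}
\begin{proof}
We seek $r$ patterns as in Lemma \ref{lem:tori} with $\sum_i|S_i|=n$. They will have $h$ holes and $p$ spare particles in all. If $\ell=0$, any patterns will do. If $h\geq m$, we make every vertex a hole of some pattern. So assume $\ell>0$ and $h<m$.

We may temporarily stack several holes at one vertex. Indeed, as long as some vertex carries two holes, we can move one of them to a nearest vertex of $V$ carrying none. The hole passes only through vertices with holes, so it does not change branch as seen from any vertex that remains without a hole.

If $\ell=1$ and $h>0$, stack the holes at the unique trivalent vertex. If $\ell=1$ and $h=0$, every pattern has a spare particle. Place those of the first pattern in one branch at the trivalent vertex, and all the rest in another.

Now let $\ell\geq2$, and let $R$ be the subtree spanned by the trivalent vertices, whose leaves are the extremal vertices. We assign every hole and spare particle to a leaf of $R$. A spare particle assigned to $v$ is placed on an edge at $v$ outside $R$. Every trivalent vertex meets an edge of $R$, so it suffices to arrange that
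\begin{itemize}
\item[$(*)$] the leaves on either side of each edge of $R$ have nonzero total charge.
\end{itemize}

\emph{The case $r\geq3$.} Choose the sizes $|S_i|$ as nearly equal as possible. We claim that the $h+p$ charges can be ordered cyclically so that no proper nonempty interval has sum zero. If only one pattern contributes charges, then $k=2m$ and the charges are $-2\epsilon_i,\epsilon_i,\epsilon_i$, so any order works. Otherwise, map $Q$ linearly to the plane so that the $\epsilon_i$ become pairwise non-parallel, and order the charges by argument. They then trace out the boundary of a nondegenerate convex polygon, which proves the claim.

Cut this cyclic list into $\ell$ nonempty intervals. Assign these, in order, to the leaves of a planar embedding of $R$. The leaves on one side of an edge are consecutive, so $(*)$ holds.

\emph{The case $r=2$.} Here $Q=\mathbb{Z}$, and we have $p$ charges of size $1$ and $h$ of size $2$, with $p$ even. Any choice of signs with sum zero is realized by two patterns. Indeed, if the signs assign $p_i$ spare particles and $h_i$ holes to the $i$th pattern, then $p_1-2h_1=p_2-2h_2$. These two numbers sum to $p-2h=2(k-2m)$, so each is $k-2m$, as required.

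Suppose that $p,h>0$ and $p+h=\ell$. Refine $R$ to a tree whose internal vertices are trivalent, which only strengthens $(*)$. Give one leaf the charge $-1$, and apply Lemma \ref{lem:labels} to the rest of the tree with $y=1$.

Suppose that $p>0$ and $p+h>\ell$. We reduce to the previous case by bundling charges, each bundling lowering their number by one. If $p\geq4$, bundle two equal charges of size $1$ into one of size $2$. If $p=2$ and $h\geq2$, bundle charges of sizes $2$ and $1$, with opposite signs, into one of size $1$. Both moves leave charges of both sizes. Neither applies only if $(p,h)=(2,1)$ and $\ell=2$, and then we assign $2$ to one leaf and $-1,-1$ to the other.

If $p=0$, then $k=n=2D$, so $h=2m-k$ is even. Dividing all charges by $2$ reduces the case $h>\ell$ to the one just treated.

There remains the case $hp=0$ and $h+p=\ell$. If $\tree$ is polarizable, give one positive charge to each red leaf and one negative charge to each blue leaf. Every trivalent vertex then has a branch of nonzero charge, which is all we need.
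\end{proof}

\section{The main result}

We now match the two bounds. By Proposition \ref{prop:model}, we may replace $B_k(\tree)$ by $X$.

\begin{proof}[Proof of Theorem \ref{thm:formula}]
\emph{The lower bound.} Apply Proposition \ref{prop:lower} with $n=N$, noting that $h+p=r(m+k)-3N\geq\ell$. For $r=2$, the conditions $h+p=\ell$ and $hp=0$ force $\ell$ to be even and $k$ to be $2m+\ell/2$ or $2m-\ell$. Thus $\TC_r(X)\geq N$ outside the two exceptional cases. In those cases, taking $n=N-1$ makes both $h$ and $p$ positive, so $\TC_2(X)\geq N-1$.

\emph{The upper bound.} We apply Proposition \ref{prop:cost} to the subcomplex $X_0$ of Proposition \ref{prop:deform}. Whatever the root, \eqref{eq:budget} with $u=\rho$ and $U=\varnothing$ shows that $\dim X_0\leq D$. So costs are at most $rD$, which equals $N$ if $\ell=0$.

If $\ell\geq3$, choose $\rho$ to be a vertex at which at least three branches contain trivalent vertices, and let $L$ be the set of extremal vertices. No member of $L$ has a trivalent descendant, so $L$ is an antichain. If $\ell\in\{1,2\}$, choose $\rho$ to be trivalent and set $L=\{\rho\}$. In this case $N$ is unchanged on replacing $\ell$ by $1$, because $r(m+k)-3rD$ is either $0$ or at least $2$. It therefore suffices to bound costs by $(r(m+k)-|L|)/3$.

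Call $v\in L$ \emph{standard} for a cube $c$ of $X_0$ if $d_v(c)=m_v$ and $w_v(c)\leq2m_v$. In this case $c_v$ is an edge. By \eqref{eq:budget} with $U=\varnothing$, we have $k\geq2m_v$, and $A_{v'}(c)\geq2m_{v'}$ for each child $v'$ of $v$. It follows that $c_v$ lies in the translate $\Lambda_v^a$, where
\[a_e=\begin{cases}k-2m_v&\text{if }v\neq\rho\text{ and }e=e(v),\\ 2m_{v'}&\text{if }e=e(v')\text{ for a child }v',\\ 0&\text{otherwise.}\end{cases}\]
This vector does not depend on $c$, and $|a|=k-2$; for $v=\rho$, note that standardness forces $k=2m$. Hence a vertex that is standard for every cube of a tuple is shared.

The sets $V_v$ with $v\in L$ are disjoint, so at most $m-\dim c$ members of $L$ have $d_v(c)<m_v$. By \eqref{eq:budget} at $\rho$, at most $k-2\dim c$ have $w_v(c)>2m_v$. Thus at most $m+k-3\dim c$ members of $L$ are not standard for $c$. If a tuple has total dimension $n$ and $s$ shared vertices, we conclude that $s\geq|L|-r(m+k)+3n$. Therefore
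\[3(n-s)\leq3n-s\leq r(m+k)-|L|,\]
and $\TC_r(X)\leq N$.

\emph{The first exceptional case.} Let $r=2$ and $k=2m+\ell/2$, with $\tree$ not polarizable. Trees with $\ell\in\{0,2\}$ are polarizable, so $L$ is the set of extremal vertices. Here $N=2m$, and it remains to show that any two $m$-dimensional cubes $c,c'$ of $X_0$ have a shared vertex.

Each of the two cubes has at most $\ell/2$ non-standard vertices in $L$. If no member of $L$ is shared, these two sets must partition $L$ into halves, which we color red and blue. Thus $w_v(c)\geq2m_v+1$ for red $v$, and similarly for $c'$ and blue $v$. Since $\tree$ is not polarizable, there is a trivalent vertex $u$ each of whose branches $e$ contains the same number $b_e$ of vertices of each color. As $\ell-1$ is odd, $u$ is not extremal. Let $m_e$ be the number of vertices of $V$ in the branch $e$. We claim that
\[a_e(c_u)\geq2m_e+b_e\]
for each edge $e$ at $u$.

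If $e$ ends in a leaf, there is nothing to prove. If $e$ leads to a child $u'$, apply \eqref{eq:budget} at $u'$ to the red vertices in $V_{u'}$. If $e=e(u)$, apply \eqref{eq:budget} at $\rho$ to the antichain formed by $u$ and the red vertices outside $V_u$. This gives $k\geq2m+w_u(c)-2m_u+b_e$, which is the claim.

The same inequalities hold for $c'$. Since $\sum_e(2m_e+b_e)=2(m-1)+\ell/2=k-2$, the vertex $u$ is shared.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
We have $N=rm$ if and only if $k\geq2m+\ell/r$. The only exceptional case in this range is Theorem \ref{thm:formula}(1).
\end{proof}

\section{Monotonicity}\label{sec:monotone}

Let $Y$ be as in Theorem \ref{thm:monotone}. We first construct a map adding a particle.

\begin{construction}
Choose a compact neighborhood $C=\bar S\times[-1,1]^{n-1}$ inside the given open set, where $\bar S$ is a smaller closed star with center $v$. Regard $C$ as the unit ball in a cone with vertex $o=(v,0)$, and write $C^\circ$ for its interior. Let $B_k'\subseteq B_k(Y)$ be the subspace of configurations with at most one particle in $C^\circ$. It is a deformation retract: whenever the second nearest particle to $o$ lies in $C^\circ$, stretch the cone radially until that particle reaches the boundary of $C$ (compare \cite{ABGM}).

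Choose maps $f_1,g_1:\bar S\to\bar S$ that preserve the open star and never take the same value, such that $f_1(y)=y$ and $g_1(y)=v$ at each outer endpoint $y$. For a star with one edge, push that edge away from $v$ and let $g_1$ be constant. For a star with at least three edges, such maps exist because the space of ordered pairs of distinct points in the open star is path connected.

Let $f_t$ and $g_t$ be the geodesic homotopies from $f_0=\id$ and $g_0=v$. On $C$, set
\[f(y,z)=\bigl(f_{1-\|z\|}(y),z\bigr),\qquad g(y,z)=\bigl(g_{1-\|z\|}(y),0\bigr),\]
using the maximum norm. Extend $f$ by the identity and $g$ by the constant $o$ outside $C$. These maps preserve $C^\circ$ and never take the same value. Define $s:B_k'\to B_{k+1}(Y)$ by
\[s(x)=f(x)\cup\{p(x)\},\]
where $p(x)=g(x_0)$ if $x$ has a particle $x_0$ in $C^\circ$, and $p(x)=o$ otherwise.
\end{construction}

Two properties of $s$ will be needed. Let $a:U\to B_k'$ be a map, and let $\alpha$ be a continuous choice of a particle of $a$. Then
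\begin{equation}\label{eq:identities}
f(a)\simeq a\qquad\text{and}\qquad s(a)\setminus f(\alpha)\simeq s(a\setminus\alpha).
\end{equation}
The first holds because $f$ is homotopic to the identity through maps that preserve $C^\circ$ and fix its complement. The two sides of the second differ only where $\alpha\in C^\circ$. There the added particle is alone in $C^\circ$, and we slide it radially to $o$.

\begin{lemma}\label{lem:mono}
Let $U$ be connected and locally path connected, and let $a,b:U\to B_k'$ be maps. If $s(a)\simeq s(b)$, then $a\simeq b$.
\end{lemma}
\begin{proof}
Follow the particle $p(a)$ forward through a homotopy from $s(a)$ to $s(b)$, and follow $p(b)$ backward. We obtain two sections of a covering space of $U\times[0,1]$, so these two strands coincide everywhere or nowhere. If they coincide, deleting them gives $f(a)\simeq f(b)$, and we are done.

Otherwise, the first strand ends at $f(\beta)$ and the second begins at $f(\alpha)$, for continuous choices of particles $\alpha$ of $a$ and $\beta$ of $b$. Delete the first strand, then only the second, and then both. By \eqref{eq:identities}, we obtain, respectively,
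\[a\simeq s(b\setminus\beta),\qquad s(a\setminus\alpha)\simeq b,\qquad a\setminus\alpha\simeq b\setminus\beta.\]
The last homotopy may be taken within the retract $B'_{k-1}$, so we may apply $s$ to it. Hence $a\simeq s(b\setminus\beta)\simeq s(a\setminus\alpha)\simeq b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monotone}]
Take an open cover of $B_{k+1}(Y)^r$ such that the $r$ projections are homotopic on each member. Pull it back to $B_k(Y)^r$ along the $r$th power of the composite of $s$ with the retraction onto $B_k'$. By Lemma \ref{lem:mono}, the projections are homotopic on each component of each member of the new cover, and hence on each member.
\end{proof}

\end{document}
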